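\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\comm}{Comm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Symmetry gaps and Coxeter groups]{Symmetry gaps without curvature bounds and overgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, irreducible, aspherical manifold whose fundamental group has no nontrivial normal abelian subgroup. Farb and Weinberger conjectured that, apart from locally symmetric metrics, the index of $\pi_1(M)$ in the isometry group of the universal cover is bounded independently of the metric. We prove this whenever $\pi_1(M)$ is commensurable with a Coxeter group. No assumption is made on curvature, diameter or injectivity radius. The result applies to Davis's manifolds that are not covered by Euclidean space, and to many groups that are not relatively hyperbolic. It follows from an algebraic Kazhdan--Margulis theorem for the finite index overgroups of an arbitrary Coxeter group.
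\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold. The index $[\isom(\widetilde M):\pi_1(M)]$ measures the symmetry of the universal cover beyond that forced by the deck group. When finite, it is the largest degree with which $M$ covers a Riemannian orbifold. For hyperbolic surfaces the degrees of orbifold covers are bounded by the theorem of Hurwitz, and for locally symmetric spaces of noncompact type by that of Kazhdan--Margulis \cite{KM}. Farb--Weinberger proposed that such bounds hold for topological reasons. Call $M$ \emph{smoothly irreducible} if none of its finite covers is a nontrivial smooth product.

\begin{conj}[{\cite[Conjecture 1.6]{FW}}]\label{conj}
Let $M$ be closed, aspherical and smoothly irreducible, and suppose that $\pi_1(M)$ has no nontrivial normal abelian subgroup. There is $C$, depending only on $\pi_1(M)$, such that every Riemannian metric on $M$ with $[\isom(\widetilde M):\pi_1(M)]>C$ is locally symmetric of noncompact type.
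\end{conj}

They proved that the metric is locally symmetric of noncompact type if the index is infinite \cite[Theorem 1.3]{FW}, and they verified the conjecture for manifolds that carry a locally symmetric metric. Avramidi \cite{Avr} treated noncompact locally symmetric spaces of finite volume, and Nguyen Phan \cite{NP} manifolds glued from these. Finite groups acting on $M$ itself are studied in \cite{DS}. For general $M$, van Limbeek proved the following.

\begin{thm}[van Limbeek \cite{vL}]
The conclusion of Conjecture \ref{conj} holds if $C$ is allowed to depend on the dimension, on upper bounds for $|\Ric_g|$ and the diameter, and on a lower bound for the injectivity radius.
\end{thm}

These bounds make the family of metrics precompact. The difficulty in the conjecture is that the metrics may degenerate. Recent progress in this direction concerns word hyperbolic groups whose boundary is connected and has no cut pair. Lazarovich--M S--Mj \cite{LMM} bound the average distortion of commensurations of residually finite groups of this kind, and consequences for finite index overgroups are discussed in \cite[\S8.5]{LMM}.

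\subsection*{Main results} We prove the conjecture for the manifolds that come from reflection groups. Coxeter groups are always finitely generated, and two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds whenever $\pi_1(M)$ is commensurable with a Coxeter group.
\end{thm}

This covers the smooth closed manifolds obtained from cocompact reflection groups on contractible manifolds. Among them are Davis's examples whose universal cover is not Euclidean space \cite{Dav83}, the aspherical small covers \cite{DJ}, and the Tomei manifolds \cite{Tom}.

\begin{rmk}
Many of these groups are far from hyperbolic. The standard input for Davis's construction is the barycentric subdivision of a triangulated homology sphere. If its dimension is at least $3$, the associated right-angled Coxeter group is not relatively hyperbolic. Indeed, the conditions of (C4) below put all simplices containing a given edge, and the two ends of that edge, in one peripheral subset. They also force two edges of a triangle to give the same subset. So that subset is everything, and the group is thick \cite{BHS}.
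\end{rmk}

For discrete groups of isometries neither irreducibility nor the hypothesis on abelian subgroups is needed.

\begin{thm}\label{thm:discrete}
Let $M$ be a closed aspherical manifold with $\pi_1(M)$ commensurable with a Coxeter group. There is $C$, depending only on $\pi_1(M)$, with the following property. For every Riemannian metric on $M$, every discrete group $\Lambda$ with $\pi_1(M)\subseteq\Lambda\subseteq\isom(\widetilde M)$ has a normal free abelian subgroup $K$ such that
$$[\Lambda:\pi_1(M)K]\leq C.$$
If $\pi_1(M)$ has no nontrivial normal abelian subgroup, then $[\Lambda:\pi_1(M)]\leq C$.
\end{thm}

Both results come from a theorem that does not involve manifolds. Call a group \emph{$r$-small} if it has a subnormal series of length at most $r$ in which each factor is cyclic or has order at most $r$. An \emph{overgroup} of $\Gamma$ is a group $\Lambda$ containing $\Gamma$ with finite index. It is an \emph{$r$-overgroup} if its finite subgroups are $r$-small. This does not bound their orders. Write $\FC(\Lambda)$ for the subgroup of elements with finite conjugacy class.

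\begin{thm}\label{thm:alg}
Let $\Gamma$ be a torsion-free group commensurable with a Coxeter group, and let $r\geq1$. There is $C$ such that every $r$-overgroup $\Lambda$ of $\Gamma$ satisfies
\begin{equation}\label{eq:bound}
[\Lambda:\Gamma\cdot\FC(\Lambda)]\leq C.
\end{equation}
\end{thm}

\begin{rmk}
The factor $\FC(\Lambda)$ is needed for $\bbZ\subseteq\frac1k\bbZ$. A condition on finite subgroups is needed already for free groups, because of the towers of tree lattices of Bass--Kulkarni \cite{BK}. Our constants are not explicit, and we do not settle Conjecture \ref{conj} for arbitrary fundamental groups.
\end{rmk}

\subsection*{Applications} For the manifolds of Theorem \ref{thm:main} we obtain a scale invariant form of the minimal orbifold theorem of \cite{vL}, valid for all metrics.

\begin{cor}[Minimal orbifolds]\label{cor:minorb}
Let $M$ be as in Conjecture \ref{conj}, with $\pi_1(M)$ commensurable with a Coxeter group. There is $C$, depending only on $\pi_1(M)$, such that for every metric on $M$ and every discrete subgroup $\Delta\subseteq\isom(\widetilde M)$ we have $\vol(\widetilde M/\Delta)\geq\vol(M)/C$.
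\end{cor}

\subsection*{Outline of proofs} Let $m=[\Lambda:\Gamma]$ and assume $\FC(\Lambda)=1$. Our aim is to find a finite subgroup of $\Lambda$ of order comparable to $m$ that is nearly normalized by generators of $\Gamma$. An algebraic substitute for Newman's theorem then bounds its order.

We induct on the rank of the Coxeter group $W$. The parabolic subgroups that remain parabolic under all commensurations form a graph on which $\Lambda$ acts. If $W$ preserves a component, we intersect the groups $\FC(\Lambda_v)$ over finitely many vertices $v$ to get the finite subgroup. Otherwise $W$ is relatively hyperbolic, and its JSJ tree reduces the problem to the case where no two points separate the boundary. In that case we show that $\Lambda$ distorts the geometry of $\Gamma$ by a bounded amount on average. This yields a subset of $\Lambda$ of size comparable to $m$ and of bounded doubling, to which the theorem of Breuillard--Green--Tao applies.

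The distortion estimate is a relative version of that of \cite{LMM}. We follow their plan, which builds on Delzant \cite{Del}, of combining a bounded count for each triangle with a linear isoperimetric inequality. Our proof of the inequality is different and allows cusps.

\subsection*{Outline of the paper} Section \ref{sec:prelim} collects background and three lemmas used in counting. Section \ref{sec:prod} treats direct and free products. In Section \ref{sec:cox} we prove Theorem \ref{thm:alg}, and in Section \ref{sec:mfd} we deduce the results on manifolds. Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid} on boundaries without cut pairs, which is used in Section \ref{sec:cox}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Overgroups} Throughout, $\Gamma$ is finitely generated and torsion-free, $\Lambda$ is an $r$-overgroup, and $m=[\Lambda:\Gamma]$. \emph{Bounded} means bounded independently of $\Lambda$ for fixed $\Gamma$ and $r$. The letter $C$ denotes such a bound and may change from line to line.

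We say that a group $G$ \emph{has bounded overgroups} if \eqref{eq:bound} holds for every $r$ and every torsion-free $\Gamma$ commensurable with $G$. In proving this we may replace $\Gamma$ by a fixed subgroup of finite index, and $\Lambda$ by a subgroup of bounded index containing $\Gamma$.

Subgroups and quotients of $r$-small groups are $r$-small, and an extension of an $r$-small group by an $r'$-small group is $(r+r')$-small. An \emph{FC-group} is a group with finite conjugacy classes. Its torsion elements form a subgroup with torsion-free abelian quotient. If it is finitely generated, its center has finite index. Let $T(\Lambda)$ be the torsion subgroup of $\FC(\Lambda)$. Every torsion subgroup of $\Lambda$ has order at most $m$, so $T(\Lambda)$ is the largest finite normal subgroup. Note that $\FC(\Lambda)\cap\Gamma=\FC(\Gamma)$.

If $\Lambda$ acts on a set and $\sigma_1,\dots,\sigma_k$ represent the $\Gamma$-orbits in one $\Lambda$-orbit, then the stabilizers satisfy
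\begin{equation}\label{eq:orbits}
\sum_i[\Lambda_{\sigma_i}:\Gamma_{\sigma_i}]=m.
\end{equation}
The $i$th term counts the cosets $x\in\Gamma\backslash\Lambda$ with $x\sigma_1\in\Gamma\sigma_i$.

\begin{lem}\label{lem:count}
Let $X,X'$ be finite nonempty subsets of a group, with $X'$ contained in a subgroup $G'$. Then $|X^{-1}X\cap G'|\geq|X||X'|/|XX'|$.
\end{lem}
\begin{proof}
Some element has at least this many expressions $x_ix_i'$, and $x_1^{-1}x_i=x_1'(x_i')^{-1}$.
\end{proof}

The next lemma plays the part that Newman's theorem plays in \cite{vL}.

\begin{lem}\label{lem:newman}
Suppose $\FC(\Lambda)=1$. Let $T\subseteq\Lambda$ be a finite subgroup, and suppose that $\Gamma$ is generated by elements $s$ with $[T:T\cap sTs^{-1}]\leq c$. Then $|T|$ is bounded in terms of $r$ and $c$.
\end{lem}
\begin{proof}
The quotient of $T$ by its solvable radical acts faithfully on its socle, which is a product of at most $r^2$ simple groups of order at most $r$. So the radical has index at most some $c'=c'(r)$. Put $N=(cc')!$ and $T_a=\langle x^{N^a}:x\in T\rangle$ for $a\geq1$. These groups decrease, they are solvable of derived length at most $r^2$, and $sT_{a+1}s^{-1}\subseteq T_a$.

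If $T_a=1$ then $|T|\leq\max(r,N^a)^r$. So if $|T|$ is large, there is a long interval of indices $a$ on which $T_a$ is nontrivial and has constant derived length. On this interval the last nontrivial derived subgroups $A_a$ of $T_a$ are abelian and decreasing. Choose a prime $p$ dividing the order of the smallest one. The groups $\{x\in A_a:x^p=1\}$ have rank between $1$ and $r^2$, so two consecutive ones equal the same group $E$. Then $sEs^{-1}\subseteq E$ for each $s$. Hence $\Gamma$ normalizes the finite group $E$, and $1\neq E\subseteq\FC(\Lambda)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:graph}
Suppose $\FC(\Lambda)=1$. Let $\Lambda$ act on a connected graph with $q\geq1$ orbits of edges under $\Gamma$. Suppose that $|T(\Lambda_v)\cap T(\Lambda_w)|\geq m/c$ for all adjacent $v,w$. Then $m$ is bounded in terms of $r,q,c$.
\end{lem}
\begin{proof}
Each such intersection has index at most $c$ in both groups. Fix a vertex $v$. The group $\Gamma$ is generated by the elements $s$ moving $v$ by at most $2q+1$, and for these $T(\Lambda_v)\cap T(\Lambda_{sv})$ has index at most $c^{2q+1}$ in $T(\Lambda_v)$. Apply Lemma \ref{lem:newman} and use $|T(\Lambda_v)|\geq m/c$.
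\end{proof}

\begin{thm}[Breuillard--Green--Tao {\cite[Corollary 1.7]{BGT}}]\label{thm:bgt}
For each $k$ there is $k'$ such that a finite subset $A$ of any group with $|A^2|\leq k|A|$ is covered by $k'$ cosets of a virtually nilpotent subgroup.
\end{thm}

\subsection{Coxeter groups} Let $(W,S)$ be a Coxeter system; see \cite{Dav08} for background. The group $W$ is linear and acts properly and cocompactly on its CAT(0) Davis complex. In particular its finite subgroups have bounded order, and its abelian subgroups are finitely generated of bounded rank.

A \emph{parabolic} subgroup is a conjugate of a \emph{standard} one $W_J=\langle J\rangle$, $J\subseteq S$. It is \emph{essential} if all its irreducible components are infinite. The \emph{essential part} of a parabolic subgroup is the product of its infinite components. Let $J^\perp$ be the set of $s\in S\setminus J$ commuting with all of $J$. We use the following facts.

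\begin{enumerate}[(C1)]
\item Intersections of parabolic subgroups are parabolic. A parabolic subgroup contained in $W_J$ is conjugate in $W_J$ to a standard one. Thus chains of parabolic subgroups have bounded length \cite{Dav08,Kra}.
\item Let $W_J$ be essential. Its proper parabolic subgroups have infinite index in it. It is conjugate to no other standard parabolic subgroup, and its normalizer is $N(W_J)=W_J\times W_{J^\perp}$ \cite{Deo,Kra}.
\item Let $W$ be irreducible, infinite and not affine. A subgroup lying in no proper parabolic subgroup contains an element whose centralizer in $W$ is virtually cyclic (\cite[Corollary 4.3]{CF} and \cite[Corollary 6.3.10]{Kra}). Finite index subgroups of $W$ have trivial center \cite{Qi}.
\item Let $\mathcal J$ be a family of subsets of $S$. Then $W$ is hyperbolic relative to $\{W_J\}_{J\in\mathcal J}$ if and only if the following hold \cite[Theorem A$'$]{Cap}. Each irreducible affine subset of size at least $3$, and each union of two commuting irreducible nonspherical subsets, lies in a member of $\mathcal J$. Distinct members have spherical intersection. If $I\subseteq J\in\mathcal J$ is irreducible and nonspherical, then $I^\perp\subseteq J$.
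\item Let $W$ act without inversions on a tree $\mathcal T$. Then $W$ acts on a tree $\mathcal T'$ with parabolic vertex stabilizers, such that each vertex (edge) stabilizer of $\mathcal T'$ fixes a vertex (edge) of $\mathcal T$, and each parabolic subgroup elliptic in $\mathcal T$ is elliptic in $\mathcal T'$ \cite[Theorem 1]{MT}. In particular the maximal one-ended subgroups of $W$ are parabolic.
\end{enumerate}

By (C1) and (C2), an essential parabolic subgroup $R$ that is virtually contained in a parabolic subgroup lies in its essential part. In particular the commensurator of $R$ in $W$ is $N(R)$.

Call an essential parabolic subgroup \emph{wide} if it is reducible or is affine of rank at least $3$. A wide subgroup is virtually a direct product of two nontrivial torsion-free groups. There is a converse.

\begin{lem}\label{lem:wide}
If $H\subseteq W$ is a direct product of two nontrivial torsion-free groups, then $H$ is virtually contained in a wide subgroup.
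\end{lem}
\begin{proof}
Let $Q$ be minimal among the parabolic subgroups that virtually contain $H$. Then $Q$ is essential, and $H\cap Q$ lies in no smaller parabolic subgroup. The centralizer in $Q$ of any element of $H\cap Q$ contains $\bbZ^2$. By (C3), $Q$ is wide.
\end{proof}

\subsection{Relatively hyperbolic groups} We reserve the word \emph{parabolic} for Coxeter groups, and call the fixed point of a peripheral subgroup in the Bowditch boundary a \emph{cusp}. A subgroup is \emph{elementary} if it is virtually cyclic or lies in a peripheral subgroup. An automorphism preserving the peripheral structure induces a unique equivariant homeomorphism of the boundary \cite{Bow12}.

\begin{thm}[\cite{Bow01,GL,Hau,HH}]\label{thm:jsj}
Let $W$ be a one-ended Coxeter group that is hyperbolic relative to a possibly empty family of proper one-ended parabolic subgroups. Its boundary $B$ is connected and locally connected. There is a minimal $W$-tree $\mathcal T$, the JSJ tree of cylinders, with the following properties.
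\begin{enumerate}
\item The action of $W$ on $\mathcal T$ is induced by an action of the homeomorphism group of $B$.
\item If $\mathcal T$ is not a point, it is bipartite. Vertices of the first kind have peripheral or two-ended stabilizers, and any two of these have finite intersection. Vertices of the second kind have nonelementary stabilizers. Each of these is virtually free, or is elliptic in every $W$-tree with elementary edge stabilizers and elliptic peripheral subgroups.
\item If $\mathcal T$ is a point, then either $W$ is virtually the group of a closed hyperbolic surface, or no set of at most two points separates $B$.
\end{enumerate}
\end{thm}

Item (1) is \cite[Theorem 1.1 and Corollary 1.2]{HH}. In (3), $B$ has no cut point and no inseparable exact cut pair. By the classification of local cut points in \cite{Hau} and \cite[\S4]{HH}, either $B$ is a circle or all its local cut points are cusps. A cusp is not a local cut point here, since its stabilizer is one-ended \cite[Theorem 1.3]{Hau}. In particular a circle boundary has no cusps, and then $W$ is virtually a closed surface group.

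The remaining case of (3) is covered by the following result, proved in Section \ref{sec:rigid}.

\begin{thm}\label{thm:rigid}
Let $\Gamma$ be torsion-free, nonelementary and hyperbolic relative to a possibly empty family of finitely generated, one-ended, residually finite subgroups. Suppose that its boundary $B$ is connected, locally connected, and not separated by any set of at most two points. Then the $r$-overgroups $\Lambda$ with $\FC(\Lambda)=1$ to which the action on $B$ extends contain $\Gamma$ with bounded index.
\end{thm}

\section{Direct and free products}\label{sec:prod}

Write $W=W'\times W''$, where $W''$ is the product of the finite and affine components. A torsion-free group commensurable with $W$ has a finite index subgroup $\Gamma'\times\bbZ^h$ with $\Gamma'$ of finite index in $W'$. By (C3), $\FC(\Gamma')=1$.

\begin{lem}\label{lem:reduce}
Suppose that for every such $\Gamma'$ and every $r$, the $r$-overgroups $\Lambda$ of $\Gamma'$ with $\FC(\Lambda)=1$ contain it with bounded index. Then $W$ has bounded overgroups.
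\end{lem}
\begin{proof}
Let $\Lambda$ be an $r$-overgroup of $\Gamma=\Gamma'\times\bbZ^h$ and put $K=\FC(\Lambda)$. Then $\Lambda/K$ is an overgroup of $\Gamma'$, so $\FC(\Lambda/K)$ is finite. Let $N\subseteq\Lambda$ be its preimage. Then $\Lambda/N$ is an overgroup of $\Gamma'$ with $\FC(\Lambda/N)=1$.

Let $G\subseteq\Lambda$ contain $\bbZ^h$ with finite index. Then $G/\FC(G)$ is a finite subgroup of $\mathrm{GL}_h(\mathbb Q)$, so its order is bounded, and $\FC(G)/T(G)\cong\bbZ^h$. Thus $G$ is $r'$-small for a bounded $r'$. It follows that $\Lambda/N$ is an $r'$-overgroup, so $[\Lambda:\Gamma N]$ is bounded. Taking $G=N$ shows that $[N:\FC(N)]$ is bounded.

Finally let $x\in\FC(N)$. A power of $x$ is central in $\Gamma$, so all $\Gamma$-conjugates of $x$ have the same image in $\FC(N)/T(N)$. Hence $x\in K$, and $[N:K]$ is bounded.
\end{proof}

\begin{prop}\label{prop:prod}
If each irreducible component of $W'$ has bounded overgroups, then so does $W$.
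\end{prop}
\begin{proof}
By Lemma \ref{lem:reduce} we may assume that $\FC(\Lambda)=1$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, with $\Gamma_a$ of finite index in the $a$th component of $W'$. We induct on $k$. The cases $k\leq1$ are clear.

\textbf{Step 1 (The factors are permuted).} Let $\Gamma^0\subseteq\Gamma$ be normal of finite index in $\Lambda$, and let $\lambda\in\Lambda$. The subgroups $N_a=\lambda(\Gamma^0\cap\Gamma_a)\lambda^{-1}$ commute and generate a finite index subgroup of $\Gamma$. Their projections to $\Gamma_b$ generate a centerless group, which is therefore their direct product. By Lemma \ref{lem:wide}, exactly one projection is nontrivial. No $N_a$ is trivial, so each has finite index in some $\Gamma_b$. Passing to index at most $k!$, we may assume that $\Lambda$ commensurates each $\Gamma_a$.

\textbf{Step 2 (Splitting off a factor).} Let $N$ be the normal subgroup of elements centralizing a finite index subgroup of $\Gamma_1$. It is an overgroup of $\Gamma^*=\Gamma_2\times\dots\times\Gamma_k$. The group $\FC(N)$ is finite and normal in $\Lambda$, hence trivial. By induction $[N:\Gamma^*]$ is bounded.

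The quotient $\Lambda/N$ is an overgroup of $\Gamma_1$ that embeds in the abstract commensurator of $\Gamma_1$, so $\FC(\Lambda/N)=1$. Let $E\subseteq\Lambda/N$ be finite, with preimage $\widetilde E$. This is an $r$-overgroup of $\Gamma^*$, so by induction the finite group $\FC(\widetilde E)$ maps onto a normal subgroup of bounded index in $E$. Thus $\Lambda/N$ is an $r'$-overgroup for a bounded $r'$, and $[\Lambda/N:\Gamma_1]$ is bounded.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\Gamma$ be commensurable with a Coxeter group that has bounded overgroups. Then $[E:E\cap T(\Lambda)]$ is bounded for all finite subgroups $E\subseteq\Lambda$.
\end{lem}
\begin{proof}
We may assume $\Gamma=\Gamma'\times\bbZ^h$. Then $\Lambda/\FC(\Lambda)$ contains the torsion-free group $\Gamma'$ with bounded index, so the image of $E$ has bounded order.
\end{proof}

\begin{prop}\label{prop:free}
If $W$ has infinitely many ends and its maximal one-ended subgroups have bounded overgroups, then so does $W$. In particular finitely generated virtually free groups have bounded overgroups.
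\end{prop}
\begin{proof}
We may assume $\FC(\Lambda)=1$. By \cite{Dun}, $\Lambda$ acts minimally on a tree with finite edge stabilizers and finite or one-ended vertex stabilizers. Erase the vertices of valence two. The group $\Gamma$ acts freely on edges, and in its quotient graph of groups each vertex with trivial group has valence at least three. By Grushko's theorem the number $q$ of edges of the quotient is bounded. The nontrivial groups $\Gamma_v$ are the one-ended free factors of $\Gamma$. They form finitely many conjugacy classes, independent of $\Lambda$, and they have bounded overgroups.

For an oriented edge $e$ from $v$ to $w$, \eqref{eq:orbits} gives $|\Lambda_e|\geq m/2q$. By Lemma \ref{lem:finite}, a subgroup of bounded index in $\Lambda_e$ lies in $T(\Lambda_v)\cap T(\Lambda_w)$. Now apply Lemma \ref{lem:graph}. For the last assertion take $W=\bbZ/2*\bbZ/2*\bbZ/2$; virtually cyclic groups are covered by Proposition \ref{prop:prod}.
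\end{proof}

\section{Overgroups of Coxeter groups}\label{sec:cox}

Let $W$ be irreducible, infinite and not affine. The abstract commensurator $\comm(W)$ acts on commensurability classes of subgroups of $W$. Call a nontrivial proper essential parabolic subgroup \emph{canonical} if every element of $\comm(W)$ carries its class to the class of a parabolic subgroup. Let $\mathcal G$ be the graph whose vertices are the canonical subgroups and whose edges are the strict inclusions.

By (C1) and (C2), $\comm(W)$ acts on $\mathcal G$, and $W$ has finitely many orbits of vertices and edges. The stabilizer in $W$ of a vertex $R$ is the proper parabolic subgroup $N(R)$. Any overgroup of a finite index subgroup of $W$ maps to $\comm(W)$, and so acts on $\mathcal G$.

\begin{prop}\label{prop:dichotomy}
Either $W$ preserves a component of $\mathcal G$, or $W$ is hyperbolic relative to a possibly empty family of proper one-ended parabolic subgroups, the commensurability classes of whose conjugates are permuted by $\comm(W)$.
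\end{prop}
\begin{proof}
\textbf{Step 1 (Canonical subgroups).} If two canonical subgroups have infinite intersection, its essential part is canonical by (C1).

Every maximal wide subgroup $Q$ is canonical. Indeed, let $\phi\in\comm(W)$. By Lemma \ref{lem:wide}, $\phi(Q)$ lies virtually in a wide $Q'$, and $\phi^{-1}(Q')$ lies virtually in a wide $Q''$. Then $Q\subseteq Q''$, so $Q=Q''$, and $\phi(Q)$ is commensurable with $Q'$.

\textbf{Step 2 (Stabilizers of components).} The subgraph of standard canonical subgroups contains exactly one vertex from each $W$-orbit, and an edge from each orbit. Let $\mathcal C_0$ be one of its components, and let $H$ be generated by the groups $N(R)$ for $R\in\mathcal C_0$. Every edge of $\mathcal G$ at such an $R$ is an $N(R)$-translate of an edge of $\mathcal C_0$. Hence $H\mathcal C_0$ is a component of $\mathcal G$, and its stabilizer is $H$. By (C2), $H$ is a standard parabolic subgroup. So every component $\mathcal C$ has a parabolic stabilizer $H_{\mathcal C}$.

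\textbf{Step 3 (Relative hyperbolicity).} Assume that all $H_{\mathcal C}$ are proper. Since $\comm(W)$ permutes the components, the essential part of $H_{\mathcal C}$ is canonical. It contains every vertex of $\mathcal C$, so it belongs to $\mathcal C$. By Step 1, distinct components have stabilizers with finite intersection.

We check (C4) for the standard stabilizers found in Step 2. A standard wide subgroup lies in a canonical subgroup, which can be taken standard by (C1) and (C2). This gives the first condition, and we have just proved the second. If $W_I\subseteq H_{\mathcal C}$ is infinite and $s\in I^\perp$, then $W_I$ stabilizes both $\mathcal C$ and $s\mathcal C$, so $s\in H_{\mathcal C}$. This is the third.

Finally, each $H_{\mathcal C}$ is hyperbolic relative to its maximal one-ended subgroups. These are parabolic by (C5), and commensurations respect them. By \cite[Corollary 1.14]{DrS} we may use them as peripheral subgroups of $W$.
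\end{proof}

\begin{prop}\label{prop:glue}
Suppose that $W$ preserves a component $\mathcal C$ of $\mathcal G$, and that all proper parabolic subgroups have bounded overgroups. Then $W$ has bounded overgroups.
\end{prop}
\begin{proof}
We may assume $\Gamma\subseteq W$ and $\FC(\Lambda)=1$. By Step 2 above and (C2), a component preserved by a finite index subgroup of $W$ is preserved by $W$. There are finitely many such components, and $\Lambda$ permutes them. So we may assume that $\Lambda$ preserves $\mathcal C$. For a vertex $v$ of $\mathcal C$ put $K_v=\FC(\Lambda_v)$. By hypothesis $[\Lambda_v:\Gamma_vK_v]$ is bounded.

\textbf{Step 1 (Edge stabilizers).} We claim that for an edge $e$ at $v$,
\begin{equation}\label{eq:edge}
[\Lambda_e:\Gamma_e(K_v\cap\Lambda_e)]\leq C.
\end{equation}
Put $G_0=\Gamma_e\FC(\Gamma_v)$. It is commensurable, as a subgroup of $W$, with the parabolic subgroup generated by $W_e$ and the affine components of $W_v$. Let $R$ be the essential part of the latter. A subgroup $G\subseteq W$ containing $G_0$ with finite index normalizes $R$. By (C2), its image in $N(R)/R$ is isomorphic to a finite subgroup of $W$. Hence
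$$[G:G_0]\leq[G:G\cap R]\,[R:G_0\cap R]\leq C.$$
Let bars denote images in $\Lambda_v/K_v$. The group $\overline\Lambda_e\cap\overline\Gamma_v$ has bounded index in $\overline\Lambda_e$, and its preimage in $\Gamma_v$ is such a group $G$. So $[\overline\Lambda_e:\overline\Gamma_e]$ is bounded, which is \eqref{eq:edge}. The bound is uniform because there are finitely many $\Gamma$-orbits of edges.

\textbf{Step 2 (A finite subgraph).} The intersection of all $W_v$, $v\in\mathcal C$, is a proper normal parabolic subgroup, so it is finite by (C2). By (C1) it is already the intersection of finitely many $W_v$. Fix a finite connected subgraph $\mathcal D\subseteq\mathcal C$ that contains these vertices and meets every $\Gamma$-orbit of edges.

Let $q$ be the number of these orbits. By \eqref{eq:orbits}, for each edge $e$ the proportion of $x\in\Gamma\backslash\Lambda$ with $[\Lambda_{xe}:\Gamma_{xe}]<\varepsilon m$ is at most $q\varepsilon$. After replacing $\mathcal D$ by a suitable translate $x\mathcal D$, we therefore have
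\begin{equation}\label{eq:typical}
[\Lambda_e:\Gamma_e]\geq m/C\quad\text{for every edge $e$ of $\mathcal D$.}
\end{equation}
The translate still meets every $\Lambda$-orbit of edges, and its pointwise stabilizer in $\Lambda$ is finite.

\textbf{Step 3 (Large subgroups).} Let $\tau$ denote translation length on the Davis complex. For $\lambda\in\Lambda$ set $|\lambda|=\tau(\lambda^t)/t$, where $t\geq1$ and $\lambda^t\in\Gamma$.

Let $K\subseteq\Lambda$ be an FC-group. Then $K\cap\Gamma$ is free abelian of bounded rank. By the flat torus theorem, $\tau$ extends to a Euclidean norm on $(K\cap\Gamma)\otimes\bbR$, and the nonzero lattice vectors have length bounded below. The transfer to a central subgroup of finite index shows that $k\mapsto k^t\otimes\frac1t$ is a homomorphism from $K$ to this space. The image of $k$ has norm $|k|$. In particular $|\cdot|$ is subadditive on $K$. Put $K(\varrho)=\{k\in K:|k|\leq\varrho\}$. Counting in each coset of $K\cap\Gamma$ gives
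\begin{equation}\label{eq:ball}
|K(\varrho)|\leq C(\varrho)\,m.
\end{equation}
Call $K$ \emph{large} if $|K(C)|\geq m/C$. By \eqref{eq:ball} and Lemma \ref{lem:count}, two large subgroups of a common FC-group have large intersection, with a new constant.

For an edge $e$ of $\mathcal D$ at $v$, the group $A=K_v\cap\Lambda_e$ is large. Indeed $[A:A\cap\Gamma]\geq m/C$ by \eqref{eq:edge} and \eqref{eq:typical}. The lattice $A\cap\Gamma=\FC(\Gamma_v)\cap\Gamma_e$ belongs to one of finitely many conjugacy classes, so its covering radius is bounded. Thus each of its cosets in $A$ contains an element of bounded norm.

\textbf{Step 4 (End of the proof).} Let $e$ be an edge of $\mathcal D$ joining $v$ to $w$, and let $A\subseteq K_v$ be large. Intersecting with $K_v\cap\Lambda_e$ inside $K_v$ shows that $A\cap\Lambda_e$ is large. This group and $K_w\cap\Lambda_e$ both lie in $\FC(\Lambda_e)$, so $A\cap K_w$ is large.

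Follow a walk of bounded length through all vertices of $\mathcal D$. We find that $\bigcap_{v\in\mathcal D}K_v$ is large. This group fixes $\mathcal D$, so it is finite. It therefore lies in every $T(\Lambda_v)$, $v\in\mathcal D$, and it has order at least $m/C$. Since $\mathcal D$ meets every $\Lambda$-orbit of edges, Lemma \ref{lem:graph} bounds $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We show by induction on $|S|$ that $W$ has bounded overgroups. By Propositions \ref{prop:prod} and \ref{prop:free} and (C5), we may assume that $W$ is irreducible, one-ended and not affine. By Propositions \ref{prop:dichotomy} and \ref{prop:glue}, we may assume that $W$ is relatively hyperbolic as in Proposition \ref{prop:dichotomy}.

Take $\Gamma\subseteq W$ and $\FC(\Lambda)=1$. Let $\Gamma^0\subseteq\Gamma$ be normal of finite index in $\Lambda$. Peripheral subgroups are their own commensurators, so conjugation by $\Lambda$ preserves the peripheral structure of $\Gamma^0$. Hence the action of $\Gamma$ on the boundary $B$ extends to $\Lambda$, and so does the action on the tree $\mathcal T$ of Theorem \ref{thm:jsj}.

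\subsubsection*{Case 1 ($\mathcal T$ is a point)} If $W$ is virtually a surface group, then $\Lambda$ is a cocompact discrete group of isometries of the hyperbolic plane \cite{Ker}, and $m\leq84|\chi(\Gamma)|$. Otherwise Theorem \ref{thm:rigid} applies.

\subsubsection*{Case 2 ($\mathcal T$ is not a point)} All vertex stabilizers have bounded overgroups. For peripheral subgroups this holds by induction, and for virtually free groups by Proposition \ref{prop:free}. Any other stabilizer $W_v$ is elliptic in the tree $\mathcal T'$ of (C5). So $W_v\subseteq Q\subseteq W_{v'}$ for some parabolic $Q$ and some vertex $v'$ of $\mathcal T$. Since $W_v$ is nonelementary it fixes no edge, so $v'=v$. Thus $W_v$ is a proper parabolic subgroup and the induction applies.

Let $v$ be a vertex of the second kind. Then $\FC(\Gamma_v)=1$, so $\FC(\Lambda_v)=T(\Lambda_v)$. By \eqref{eq:orbits}, some $v'\in\Lambda v$ has $[\Lambda_{v'}:\Gamma_{v'}]\geq m/C$. It follows that $|T(\Lambda_v)|=|T(\Lambda_{v'})|\geq m/C$.

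Let $e$ join $v$ to $w$, and let $t\in T(\Lambda_v)$. Then $t$ centralizes a finite index subgroup of $\Gamma_e$, which is infinite because $W$ is one-ended. This subgroup fixes $w$ and $tw$, so $tw=w$ by Theorem \ref{thm:jsj}(2). Thus $T(\Lambda_v)\subseteq\Lambda_w$. By Lemma \ref{lem:finite}, $|T(\Lambda_v)\cap T(\Lambda_w)|\geq m/C$, and Lemma \ref{lem:graph} bounds $m$.
\end{proof}

\section{Isometries of universal covers and minimal orbifolds}\label{sec:mfd}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Put $\Gamma=\pi_1(M)$. The dimension $n$ of $M$ is determined by $\Gamma$. Since $\Lambda$ acts properly and $\Gamma$ cocompactly, $\Lambda$ is an overgroup of $\Gamma$.

We first show that it is an $r$-overgroup with $r=r(n)$. A finite subgroup of $\Lambda$ acts smoothly and effectively on $\widetilde M\times\bbR^5$, which is diffeomorphic to $\bbR^{n+5}$ \cite{Sta}. Mundet i Riera \cite{Mun} proved that the finite groups acting smoothly and effectively on a given acyclic manifold have abelian subgroups of bounded index. By Smith theory each Sylow subgroup of such an abelian group fixes a point of $\widetilde M$, so it embeds in $\mathrm O(n)$. The abelian group is therefore generated by $n$ elements. Passing to its normal core proves the claim.

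Next, $T(\Lambda)=1$, by the classical argument of Borel. Otherwise an element of prime order $p$ centralizes a finite index subgroup $\Gamma'\subseteq\Gamma$. Its fixed set is a nonempty $\mathbb F_p$-acyclic submanifold of dimension less than $n$ on which $\Gamma'$ acts freely and properly. This contradicts $H_n(\Gamma';\mathbb F_p)\neq0$.

Thus $K=\FC(\Lambda)$ is torsion-free abelian. It is finitely generated because it contains $\FC(\Gamma)$ with finite index. Theorem \ref{thm:alg} bounds $[\Lambda:\Gamma K]$. If $\Gamma$ has no nontrivial normal abelian subgroup, then $K\cap\Gamma=1$, so $K$ is finite and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $[\isom(\widetilde M):\pi_1(M)]$ is finite, then $\isom(\widetilde M)$ is discrete and Theorem \ref{thm:discrete} bounds the index. If it is infinite, then $M$ is locally symmetric of noncompact type by \cite[Theorem 1.3]{FW}.
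\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minorb}]
If the metric $g$ is not locally symmetric of noncompact type, Theorem \ref{thm:main} gives
$$\vol(\widetilde M/\Delta)\geq\vol(\widetilde M/\isom(\widetilde M))\geq\vol(M)/C.$$
Otherwise replace $g$ by the metric $-\Ric_g$. This keeps all isometries and does not change ratios of volumes. Now $\vol(M)$ is determined by $\pi_1(M)$, by Mostow rigidity and the Gauss--Bonnet theorem. The theorem of Kazhdan--Margulis \cite{KM} bounds $\vol(\widetilde M/\Delta)$ below in terms of the dimension.
\end{proof}

\section{Boundaries without cut pairs}\label{sec:rigid}

We prove Theorem \ref{thm:rigid}. Let $Y$ be the cusped graph of $\Gamma$ \cite{GM}, obtained from a Cayley graph by attaching combinatorial horoballs to the peripheral cosets. It is locally finite and hyperbolic, its vertices of depth zero are the elements of $\Gamma$, and $\overline Y=Y\cup B$ is compact. Write $d$ for its metric and $(x|z)_y$ for the Gromov product. Choose an integer $\delta\geq1$ such that all triangles, including ideal ones, are $\delta$-slim, and such that
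$$(x|z)_y\geq\min\{(x|w)_y,(w|z)_y\}-\delta\qquad(x,w,z\in\overline Y).$$
Fix a loxodromic element $\gamma_0\in\Gamma$ with attracting point $\xi_0$, and put $\Pi=\Gamma\xi_0$.

\subsection{An isoperimetric inequality} A \emph{proximity} consists of a reflexive symmetric relation $\approx$ on $B$, a point $\rho\in B$ and a subgroup $\Delta\subseteq\Gamma$, of one of two types.
\begin{itemize}
\item $\Delta=1$, and $\approx$ contains a neighborhood of the diagonal.
\item $\rho$ is a cusp, $\Delta$ has finite index in its stabilizer and preserves $\approx$, and $\approx$ contains a neighborhood of $(\xi,\xi)$ for every $\xi\neq\rho$.
\end{itemize}
A relation \emph{splits} a finite set $F$ if every subset omitting at most two points of $F$ contains two unrelated points. It then splits every larger finite set.

The next lemma is a counterpart of the Cheeger inequality \cite[Theorem B]{LMM}. The count in Step 4 is modeled on the trifurcation argument of Burton--Keane \cite{BuK}.

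\begin{lem}\label{lem:iso}
For each finite $F\subseteq\Pi$ there are a finite $F'\subseteq\Pi$ and $C$ such that, for every proximity, the sets
$$L=\{\gamma\in\Gamma:\ \approx\text{ splits }\gamma F\},\quad Z=\{\gamma\in\Gamma:\ \approx\text{ is not transitive on }\gamma F'\}$$
satisfy $|\Delta\backslash L|\leq C\,|\Delta\backslash Z|$.
\end{lem}
\begin{proof}
Enlarge $F$ so that $|F\cap sF|\geq5$ for each generator $s$, and so that $\xi_0\in uF$ for each vertex $u$ of a fixed path from $1$ to $\gamma_0$ in the Cayley graph. For $a=\gamma\xi_0\in\Pi$, the translates of this path by $\gamma\gamma_0^k$, $k\geq0$, form a path $\omega_a$ converging to $a$. We have $a\in uF$ for all its vertices $u$. The set $F'$ will contain $F$.

\textbf{Step 1 (Main classes).} If $\gamma_k\to\xi\in B$, then along a subsequence all but at most one point of $\gamma_kF$ converge to $\xi$. So $L$ can accumulate only at $\rho$, and only for the second type of proximity. In that case $\Delta$ acts cocompactly on $(\Gamma\cup B)\setminus\{\rho\}$. Thus $\Delta\backslash L$ is finite.

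If $u\notin L\cup Z$, then $\approx$ is an equivalence relation on $uF$ with a class omitting at most two points. Call this the \emph{main class} at $u$. If $u,u'\notin L\cup Z$ are adjacent, their main classes share a point. Hence a point of $uF\cap u'F$ lies in one of them exactly when it lies in the other.

Suppose that $a\neq\rho$ and that a terminal part of $\omega_a$ avoids $L\cup Z$. By the first sentence of this step, $a$ lies in the main class at some vertex of that part. It therefore lies in the main class at all of them.

\textbf{Step 2 (Paths near a continuum).} Let $\alpha\subseteq B$ be a continuum and $O\subseteq\overline Y$ an open neighborhood of it. We claim that all elements of $\Gamma$ in some smaller neighborhood of $\alpha$ are joined by paths of the Cayley graph with vertices in $O$. Since $\alpha$ is connected and $\Gamma$ accumulates at each of its points, it suffices to prove this when $\alpha$ is a point $\xi$.

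A geodesic between two elements near $\xi$ stays near $\xi$. We replace each of its excursions into a horoball by a path in the corresponding coset. Only finitely many horoballs meet both a small neighborhood of $\xi$ and the complement of $O$. Shrinking the neighborhood avoids all of these, except a horoball centered at $\xi$. The coset of that horoball has only finitely many points outside $O$. Since it is one-ended, its points sufficiently near $\xi$ can be joined without meeting this finite set. This proves the claim.

\textbf{Step 3 (Three directions).} For $x,x'\in\overline Y$ the set $B\setminus\{x,x'\}$ is path connected, by the hypotheses on $B$. So it contains a continuum through all but at most two points of $F$. By compactness of $\overline Y\times\overline Y$, there are a finite family of such continua and a constant $R$ with the following property: for any $x,x'\in\overline Y$, some member $\alpha$ satisfies $(x|a)_1\leq R$ and $(x'|a)_1\leq R$ for all $a\in\alpha$.

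Choose $R'$ large in terms of $R$ and $\delta$, as specified in Step 4, and put $D=2R'+R+10\delta$. For each $\alpha$ in the family choose an open neighborhood $O_\alpha$, each point $z$ of which has $(z|a)_1\geq3D$ for some $a\in\alpha$. For $a\in F\cap\alpha$ choose a vertex $u_a$ far along $\omega_a$, beyond which $\omega_a$ stays in $O_\alpha$. By Step 2 we can join these vertices by a finite connected subgraph of the Cayley graph with vertices in $O_\alpha$. Let $F'$ be the union of $F$ and the sets $uF$, where $u$ runs over the vertices of these finitely many graphs. None of these choices involves the proximity.

Suppose that $1\in L\setminus Z$ and $\rho\notin O_\alpha$. We claim that $O_\alpha$ meets $L\cup Z$. If not, then by Step 1 each $a\in F\cap\alpha$ lies in the main class at $u_a$, and the main classes at adjacent vertices of our finite graph intersect. They all lie in $F'$, where $\approx$ is transitive. So the points of $F\cap\alpha$ are pairwise related, contradicting $1\in L$.

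Apply this with $\alpha$ chosen for $(\rho,\rho)$ to get a point $x_1$, and then with $\alpha$ chosen for $(\rho,x_1)$ to get $x_2$. Translates of proximities are proximities, so we obtain the following. \emph{For every $e\in L\setminus Z$ there are $x_1,x_2\in L\cup Z$ with $d(e,x_i)\geq3D$, such that the pairwise Gromov products of $x_1,x_2,\rho$ at $e$ are at most $R+\delta$.}

\textbf{Step 4 (Counting).} We may assume that $\Delta\backslash Z$ is finite. Passing to a finite index subgroup of $\Delta$ multiplies both sides of the desired inequality by the same number. By residual finiteness we may thus assume that nontrivial elements of $\Delta$ move each point of $L\cup Z$ by more than $D$. Let $\mathcal N\subseteq L\cup Z$ be a maximal $\Delta$-invariant set whose points are more than $D$ apart. Every point of $L\cup Z$ is within $D$ of $\mathcal N$, so $|\Delta\backslash L|\leq C|\Delta\backslash\mathcal N|$.

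For distinct $e,e',z\in\mathcal N$, say that $e'$ is \emph{between} $e$ and $z$ if $(e|z)_{e'}\leq R'$. Call $z\neq e$ a \emph{child} of $e$ if $(z|\rho)_e\leq R+2\delta$ and no point is between $e$ and $z$. If $z$ were a child of two points, both would lie within $R+O(\delta)$ of a ray from $z$ to $\rho$. For a suitable $R'=2R+O(\delta)$, one of them would then be between $z$ and the other. So each point has at most one parent.

Let $e\in\mathcal N\setminus Z$ and $i\in\{1,2\}$. Choose $z_0\in\mathcal N$ within $D$ of $x_i$, so that $(z_0|x_i)_e\geq2D$. As long as possible, choose $z_{k+1}$ between $e$ and $z_k$. Then
$$d(e,z_{k+1})\leq d(e,z_k)-\delta,\qquad(z_{k+1}|z_k)_e\geq d(e,z_{k+1})-R'.$$
By induction $(z_k|z_0)_e\geq d(e,z_k)-R'-\delta$. The process stops at a point $y_i$ with
$$(y_i|x_i)_e\geq D-R'-2\delta>R+2\delta.$$
By Step 3, $y_1\neq y_2$ and $(y_i|\rho)_e\leq R+2\delta$. Thus $e$ has at least two children.

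The group $\Delta$ acts freely and preserves the parent relation. Hence $2|\Delta\backslash(\mathcal N\setminus Z)|\leq|\Delta\backslash\mathcal N|$, which gives $|\Delta\backslash\mathcal N|\leq2|\Delta\backslash Z|$.
\end{proof}

\subsection{Average distortion} From now on $\Lambda$ is as in Theorem \ref{thm:rigid}, and probabilities refer to uniform measures on finite sets.

\begin{prop}\label{prop:avg}
There is a left $\Gamma$-equivariant map $f:\Lambda\to\Gamma$ such that for every $\gamma\in\Gamma$,
$$\frac1m\sum_{x\in\Gamma\backslash\Lambda}d(f(x),f(x\gamma))\leq C(\gamma),$$
where $C(\gamma)$ does not depend on $\Lambda$.
\end{prop}
\begin{proof}
\textbf{Step 1 (Scales).} Let $\mathcal H$ be the family of horoballs, or of single vertices if there are no peripheral subgroups. Its members are uniformly quasiconvex and cover the vertices of $Y$. A ball of given radius meets boundedly many of them. For $H\in\mathcal H$, let $h_H(y)$ be the depth of $y$ if $y\in H$, and $-d(y,H)$ otherwise. This function is $1$-Lipschitz.

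For distinct $a,b\in B$ other than the cusp of $H$, let $h_H(a,b)$ be the supremum of $h_H$ on geodesics from $a$ to $b$. Then $h_H(a,c)\leq\max\{h_H(a,b),h_H(b,c)\}+\delta$. For a fixed small $\epsilon>0$, the chain construction used for visual metrics gives an equivariant family of metrics $\varrho_H$ with
$$\tfrac14e^{\epsilon h_H(a,b)}\leq\varrho_H(a,b)\leq e^{\epsilon h_H(a,b)}.$$
A \emph{scale} is a pair $(H,t)$ with $t\geq-t_0$, where $t_0$ is fixed in Step 3. It defines the relation $\varrho_H(a,b)\leq e^{\epsilon t}$, the cusp of $H$ being related only to itself. Let $\mu$ be the product of counting measure and Lebesgue measure on the set of scales.

\textbf{Step 2 (Triangles).} We claim that for any three points of $B$, the scales that are not transitive on them have bounded measure.

Fix $H$. If one of the points is its cusp, transitivity never fails. Otherwise let $\varrho_1\leq\varrho_2\leq\varrho_3$ be the three distances. Transitivity fails when $\varrho_2\leq e^{\epsilon t}<\varrho_3$. This requires $\varrho_3>e^{-\epsilon t_0}$, and the set of such $t$ has measure at most
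$$\epsilon^{-1}\log(1+\varrho_1/\varrho_2)\leq C\min\{1,\varrho_1\}.$$
In particular $H$ lies within bounded distance of the ideal triangle. Let $o$ be a vertex at a center of the triangle and put $k=d(o,H)$. By quasiconvexity, $H$ comes within bounded distance of the point at time $k$ on one of the three rays from $o$. So there are boundedly many such $H$ for each $k$. The side opposite that ray is at distance at least $k-C$ from $H$, so $\varrho_1\leq e^{-\epsilon(k-C)}$ when $k>C$. Summing over $k$ proves the claim.

\textbf{Step 3 (Centers).} Let $E\subseteq B$ have five points. By tree approximation there is a vertex $y$ such that any three points of $E$ include two whose Gromov product at $y$ is at most a constant $\kappa=\kappa(\delta)$. Let $c(E)\in\Gamma$ be nearest to $y$. The stabilizer of $E$ in $\Gamma$ is trivial, so these choices can be made equivariantly. We claim that
\begin{equation}\label{eq:center}
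d(c(E),c(E'))\leq C+C\,\mu\{\text{scales that split }E\cup E'\}.
\end{equation}

Let $y,y'$ be the vertices chosen for $E,E'$. At least three points $a\in E$ have $(a|y')_y\leq\kappa+\delta$, and at least three points $a'\in E'$ have $(a'|y)_{y'}\leq\kappa+\delta$. Unless $d(y,y')$ is bounded, every geodesic between such $a$ and $a'$ passes within bounded distance of each point of $[y,y']$. So if $h$ is the maximum of $h_H$ on $[y,y']$, the scale $(H,t)$ splits $E\cup E'$ whenever $t<h-\kappa'$, for a constant $\kappa'$ depending only on $\delta$ and $\epsilon$. Similarly, if $y$ has depth $h$ in $H$, then after increasing $\kappa'$ the scale $(H,t)$ splits $E$ whenever $t<h-\kappa'$.

Put $t_0=\kappa'+1$. Each $H$ meeting $[y,y']$ contributes at least $h+1$ to the measure in \eqref{eq:center}. It contains at most $C(h+1)$ vertices of $[y,y']$, because a geodesic between points of a horoball is uniformly close to a path made of two vertical segments and a short horizontal one \cite[\S3]{GM}. This bounds $d(y,y')$ as required. The second observation bounds the depths of $y$ and $y'$, and \eqref{eq:center} follows.

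\textbf{Step 4 (Averaging).} Fix a five point set $E_0\subseteq\Pi$ and put $f(\lambda)=c(\lambda E_0)$. Apply Lemma \ref{lem:iso} to $F=E_0\cup\gamma E_0$. Counting $\Gamma$-orbits of pairs $(\lambda,H)$ in two ways gives
\begin{multline*}
\sum_{x\in\Gamma\backslash\Lambda}\mu\{\text{scales that split }xF\}\\
=\sum_{H\in\Gamma\backslash\mathcal H}\int_{-t_0}^\infty\bigl|\Gamma_H\backslash\{\lambda\in\Lambda:(H,t)\text{ splits }\lambda F\}\bigr|\,dt.
\end{multline*}
The same identity holds for the scales that are not transitive on $xF'$.

Decompose $\Lambda$ into double cosets $\Gamma_H\lambda\Gamma$. We have $\Gamma_H\backslash\Gamma_H\lambda\Gamma\cong\Delta\backslash\Gamma$, where $\Delta=\Gamma\cap\lambda^{-1}\Gamma_H\lambda$. The pullback by $\lambda$ of the relation of $(H,t)$ is a proximity with group $\Delta$. If $H$ is a vertex, any $\rho$ will do. If $H$ has cusp $p$, take $\rho=\lambda^{-1}p$. Then $\Delta$ acts properly and cocompactly on $B\setminus\{\rho\}$, so $\rho$ is a cusp and $\Delta$ has finite index in its stabilizer.

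By Lemma \ref{lem:iso}, the displayed sum is at most $C$ times the corresponding sum for failure of transitivity on $xF'$. By Step 2 the latter is at most $C|F'|^3m$. Now use \eqref{eq:center}.
\end{proof}

\subsection{An approximate subgroup} The set $U=f^{-1}(1)$ is a set of representatives for $\Gamma\backslash\Lambda$. Proposition \ref{prop:avg} controls right multiplication by a fixed element of $\Gamma$. We need similar control for most elements of $U$.

\begin{lem}\label{lem:compose}
For each $\varepsilon>0$ there is $R$, independent of $\Lambda$, such that $d(f(x),f(xu))\leq R$ with probability at least $1-\varepsilon$ for $(x,u)\in(\Gamma\backslash\Lambda)\times U$.
\end{lem}
\begin{proof}
Let $\Xi$ be the quotient of $\Lambda\times\Lambda$ by the action $(x,u)\mapsto(\gamma x\gamma'^{-1},\gamma'u)$ of $\Gamma\times\Gamma$. It is in bijection with $(\Gamma\backslash\Lambda)\times U$, and $\Gamma$ permutes it by $(x,u)\mapsto(x,u\gamma)$. Put
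$$\phi(x,u)=f(xu),\qquad\psi(x,u)=f(xf(u)).$$
We must bound $d(\phi,\psi)$ in probability on $\Xi$.

For fixed $\gamma$, the distances
\begin{equation}\label{eq:steps}
d(\phi(x,u),\phi(x,u\gamma))\quad\text{and}\quad d(\psi(x,u),\psi(x,u\gamma))
\end{equation}
are bounded in probability, uniformly in $\Lambda$. For the first this is Proposition \ref{prop:avg}. For $u\in U$, the second equals $d(f(x),f(x\beta))$ with $\beta=f(u\gamma)$. By the same proposition $\beta$ lies in a fixed finite set with high probability. It is independent of $x$, so the proposition applies once more.

Define an equivariant map $\theta$ from the vertices of $Y$ to $B$ by sending $\gamma\in\Gamma$ to $\gamma\xi_0$, and a vertex of positive depth to the cusp of its horoball. It takes at most some number $n_0$ of values on any ball of radius $2\delta$. Choose geodesics between elements of $\Gamma$ equivariantly, and let $\sigma(x,u)$ be the vertex set of the geodesic from $\phi(x,u)$ to $\psi(x,u)$. Let $\nu_{x,u}$ be the average, over $y\in\sigma(x,u)$, of the counting measure on the finite set
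$$\{(xu)^{-1}\theta(z):d(y,z)\leq2\delta\}\subseteq B.$$
This measure depends only on the class of $(x,u)$ in $\Xi$. Its average $\nu$ over $\Xi$ has mass at most $n_0$.

Fix a large integer $k$. Using powers of independent loxodromic elements, choose $\gamma_1,\dots,\gamma_k\in\Gamma$ and disjoint open sets $V_1,\dots,V_k\subseteq B$ with $\gamma_i^{-1}(B\setminus V_i)\subseteq V_i$. Choose $R_0$ so that, with probability at least $1-\varepsilon/2$, the distances \eqref{eq:steps} are at most $R_0$ for all $\gamma_i$. Let $\mathcal E$ be the event that this holds and that $d(\phi,\psi)>R:=100(R_0+\delta)$.

Suppose $(x,u)\in\mathcal E$. At least half of the vertices $z\in\sigma(x,u)$ are within $2\delta$ of $\sigma(x,u\gamma_i)$ for every $i$. Each vertex of $\sigma(x,u\gamma_i)$ is this close to at most $4\delta+1$ of them, and $|\sigma(x,u\gamma_i)|\leq2|\sigma(x,u)|$. For each such $z$, the point $(xu)^{-1}\theta(z)$ lies outside $V_i$ for at least $k-1$ values of $i$. For these values $(xu\gamma_i)^{-1}\theta(z)\in V_i$. Hence
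$$\sum_i\nu_{x,u\gamma_i}(V_i)\geq\frac{k-1}{4(4\delta+1)}.$$
Averaging over $\Xi$ gives
$$n_0\geq\sum_i\nu(V_i)\geq\frac{k-1}{4(4\delta+1)}\,\mathbb P(\mathcal E).$$
So $\mathbb P(\mathcal E)\leq\varepsilon/2$ if $k$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $A$ be the set of $u\in\Lambda$ such that $d(f(x),f(xu))\leq R$ for at least $19/20$ of the cosets $x\in\Gamma\backslash\Lambda$. It is symmetric and contains $1$. By Proposition \ref{prop:avg}, Lemma \ref{lem:compose} and Markov's inequality, we can choose $R$ independently of $\Lambda$ so that $A$ contains the generators of $\Gamma$ and half of $U$.

If $u\in A^{10}$, then $d(f(x),f(xu))\leq10R$ for at least half of the cosets $x$. Every fiber of $f$ has $m$ elements, so for each $x$ this inequality has at most $Cm$ solutions $u$. Therefore
$$m/2\leq|A|\leq|A^{10}|\leq Cm.$$
By Theorem \ref{thm:bgt} there is a virtually nilpotent subgroup $G\subseteq\Lambda$ such that $X=A^2\cap G$ has at least $m/C$ elements.

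There is a generator $s$ of $\Gamma$ for which $T=G\cap sGs^{-1}$ is finite. This is clear if $G$ is finite. Otherwise $G\cap\Gamma$ lies in a maximal elementary subgroup, which is proper and malnormal, and we take $s$ outside it.

Lemma \ref{lem:count}, applied to $X$ and $sXs^{-1}$, shows that $X_1=A^4\cap T$ has at least $|X|^2/|A^6|\geq m/C$ elements. For any generator $s'$, the same lemma applied to $X_1$ and $s'X_1s'^{-1}$ gives
$$|T\cap s'Ts'^{-1}|\geq|X_1|^2/|A^{10}|\geq m/C.$$
Since $|T|\leq m$, Lemma \ref{lem:newman} bounds $|T|$. Since $|T|\geq m/C$, it bounds $m$.
\end{proof}

\end{document}
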